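\documentclass[a4paper,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newtheorem*{claim*}{Claim}

\def\Fraisse{Fra\"{\i}ss\'e}
\def\Aut{\mathop{\mathrm{Aut}}\nolimits}
\def\tp{\mathop{\mathrm{tp}}\nolimits}
\def\Semig{{\mathfrak M}}
\def\F{\mathbb{F}}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\begin{document}

\title[Metric-like independence and simplicity]{Simplicity of automorphism groups of structures with a bounded metric-like independence relation}
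\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Evans, Hubi\v cka, Kone\v cn\'y, Li and Ziegler showed that a transitive countable structure has a simple automorphism group if it carries a stationary independence relation which is bounded, metric-like and 1-supported. They asked whether the last assumption is needed. We prove that it is not. We also reduce the number of conjugates of a non-identity element needed to express every element from quadratic to linear in the boundedness constant, which is the optimal order. For semigroup-valued metric spaces we can dispense with boundedness as well, and allow infinite archimedean semigroups.
\end{abstract}
\maketitle

\section{Introduction}
Building on a method of Lascar~\cite{Lascar}, Macpherson and Tent~\cite{MT} showed that a transitive free homogeneous structure has a simple automorphism group, unless that group is the full symmetric group. Tent and Ziegler~\cite{TZ,TZb} recast the method in terms of stationary independence relations and applied it to the Urysohn space and the Urysohn sphere. It has since been extended to Hrushovski constructions~\cite{EGT}, to triangle-constrained and asymmetric structures~\cite{Li18,Li19,CKT} and, most recently, to hypertournaments and the semigeneric tournament~\cite{BSWY}.

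For structures resembling metric spaces, the most general result we know of is due to Evans, Hubi\v cka, Kone\v cn\'y, Li and Ziegler~\cite[Theorem~1.1]{EHKLZ}. It gives simplicity for every transitive countable structure with a bounded metric-like stationary independence relation $\ind$ which is moreover \emph{1-supported}. Their proof writes each automorphism as a product of at most $32\|\ind\|^2$ conjugates of a given $g\neq 1$ and its inverse. In~\cite[Section~5]{EHKLZ} they ask whether 1-supportedness is necessary, and they single out the $[n]^k$-metric spaces as an open test case.

We show that the assumption can be removed, with nothing put in its place. The terminology is recalled in Section~\ref{sec:sir}.

\begin{theorem}\label{thm:main}
Suppose that a transitive countable relational structure $\F$ has a bounded metric-like stationary independence relation $\ind$. Let $H$ be $\Aut(\F)$, or the pointwise stabiliser of a finite set in $\Aut(\F)$. Then $H$ is simple. More precisely, if $1\neq g\in H$, then every element of $H$ is a product of $96\|\ind\|-80$ conjugates of $g$ in $H$.
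\end{theorem}

The linear growth of the bound is optimal (Example~\ref{ex:metric}), and neither transitivity, boundedness nor any part of being metric-like can be omitted (Example~\ref{ex:necessary}). For pointwise stabilisers in countable Urysohn spaces, topological simplicity was proved in~\cite[Theorem~7.3]{EGLM}.

Two further results, in which boundedness is not assumed, are proved in Section~\ref{sec:corollaries}. The first removes both 1-supportedness and finiteness of the semigroup from~\cite[Theorem~1.2]{EHKLZ}. It therefore also covers the rational Urysohn sphere (compare~\cite{TZb}).

\begin{theorem}\label{thm:semigroups}
Let $\Semig$ be an archimedean partially ordered commutative semigroup, finite or infinite. Let $\F$ be a countable homogeneous $\Semig$-metric space with at least two non-zero distances, whose shortest path independence relation exists and is a stationary independence relation. Then $\Aut(\F)$ is simple. More precisely, if $g\in\Aut(\F)$ and $k\times d(v,g(v))$ is the maximum of $\Semig$ for some vertex $v$, then every automorphism is a product of $16k$ conjugates of $g$.
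\end{theorem}

\begin{theorem}\label{thm:primitive}
Let $\F$ be a countable relational structure with a metric-like stationary independence relation, and assume that $\Aut(\F)$ is primitive.
\begin{enumerate}
\item Every non-trivial normal subgroup of $\Aut(\F)$ is dense.
\item If there are only finitely many types of pairs, and $\tp(ab)=\tp(ba)$ for all $a,b\in\F$, then $\Aut(\F)$ is simple.
\end{enumerate}
\end{theorem}

The heart of the paper is Theorem~\ref{thm:relative}, which says that boundedness over the empty set implies boundedness over every finite set, with a bound that does not depend on the set. Given this, a generic product of conjugates of $g$ satisfies the simplicity criterion of~\cite{TZ}. This replaces the iterated commutators of~\cite{TZb,EHKLZ}.

\subsection{Stationary independence relations}\label{sec:sir}
Let $\F$ be a relational structure and $G=\Aut(\F)$. Elements of $\F$ are called vertices. Subsets of $\F$ denoted by capital letters are finite, and carry an enumeration where one is needed. Juxtaposition denotes union. We write $G_X$ for the pointwise stabiliser of $X$, and $g^f=fgf^{-1}$. The \emph{type} $\tp(A/X)$ is the $G_X$-orbit of the tuple $A$, and $A\equiv_X B$ means $\tp(A/X)=\tp(B/X)$. An empty base is omitted, both here and in $A\ind B$.

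\begin{definition}[\cite{TZ}]
A \emph{stationary independence relation} (\emph{SIR}) on $\F$ is a $G$-invariant ternary relation $A\ind_C B$ on finite subsets with the following properties.
\begin{itemize}
\item \emph{Symmetry:} $A\ind_C B$ implies $B\ind_C A$.
\item \emph{Monotonicity:} $A\ind_C BD$ implies $A\ind_C B$ and $A\ind_{BC}D$.
\item \emph{Transitivity:} $A\ind_C B$ and $A\ind_{BC}D$ imply $A\ind_C D$.
\item \emph{Existence:} for all $A,B,C$ there is $A'\equiv_C A$ with $A'\ind_C B$.
\item \emph{Stationarity:} $A\equiv_C A'$, $A\ind_C B$ and $A'\ind_C B$ imply $A\equiv_{BC}A'$.
\end{itemize}
\end{definition}

The axioms imply that $A\ind_C C$ always holds, and that $A\ind_C B$ is equivalent to $A\ind_C BC$. We use these facts, as well as invariance, Symmetry, Monotonicity and Existence, without mention.

\begin{definition}[\cite{EHKLZ}]\label{def:metriclike}
A SIR is \emph{metric-like} if
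\begin{enumerate}
\item\label{ml1} $a\ind_A a$ holds only when $a\in A$,
\item\label{ml2} for each vertex $a$ there is $b\neq a$ for which $a\ind b$ fails, and
\item\label{ml3} (\emph{Perfect triviality}) $A\ind_C B$ implies $A\ind_{C'}B$ for all $C'\supseteq C$.
\end{enumerate}
A sequence $a_0,\ldots,a_k$ of distinct vertices is \emph{geodesic} if $a_h\ind_{a_i}a_j$ whenever $h<i<j$. The SIR is \emph{bounded} if there is $n$ such that $a_0\ind a_k$ for every geodesic sequence with $k\geq n$. The least such $n$ is $\|\ind\|$. The SIR is \emph{1-supported} if $a\ind_C b$ implies $a\ind_{C'}b$ for some $C'\subseteq C$ with $|C'|\leq 1$. The structure $\F$ is \emph{transitive} if $G$ is transitive on vertices.
\end{definition}

The first two parts of the next lemma are~\cite[Lemma~1.9]{EHKLZ}.

\begin{lemma}\label{lem:basic}
A metric-like SIR has the following properties.
\begin{itemize}
\item \emph{Metricity:} if $A\ind_{CC'}B$, and $C\ind_D A$ or $C\ind_D B$, then $A\ind_{DC'}B$.
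\item \emph{Triviality:} $A\ind_C B$ if and only if $a\ind_C b$ for all $a\in A$ and $b\in B$.
\item \emph{Disjointness:} if $A\ind_C B$, then $A\cap B\subseteq C$.
\end{itemize}
\end{lemma}
\begin{proof}
For Metricity we may assume $C\ind_D B$. Perfect triviality gives $B\ind_{DC'}C$ and $B\ind_{CDC'}A$, and Transitivity applies. If $A\ind_C B$ and $A\ind_C B'$, then $A\ind_{BC}BB'$ by Perfect triviality, so $A\ind_C BB'$ by Transitivity. Triviality follows by induction. Disjointness follows from Definition~\ref{def:metriclike}(\ref{ml1}).
\end{proof}

\begin{example}\label{ex:metric}
For $n\geq 2$, the \Fraisse{} limit of the finite metric spaces with distances in $\{0,\ldots,n\}$ has a metric-like SIR with $\|\ind\|=n$ \cite[Example~1]{EHKLZ}. It has an isometry $g\neq 1$ with $d(x,g(x))\leq 1$ for all $x$ (compare the bounded isometries in~\cite{CV}). Indeed, let $g$ be a finite partial isometry with this property and let $a$ lie outside its domain. If $a=g(x)$, then any extension to $a$ has $d(a,g(a))=d(x,a)\leq 1$. Otherwise, we have $|d(a,x)-d(a,g(x))|\leq 1$ on the domain, so there is an extension with $d(a,g(a))=1$. Back-and-forth produces $g$. An isometry which moves some vertex by distance $n$ is not a product of fewer than $n$ conjugates of $g$ and $g^{-1}$.
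\end{example}

\begin{example}\label{ex:necessary}
Equip each of the following structures with the SIR given by amalgamating without unnecessary identifications or relations. In each case only the indicated hypothesis of Theorem~\ref{thm:main} fails, and the last column describes a proper non-trivial normal subgroup.
\begin{center}\small
\begin{tabular}{p{4.9cm}lp{3.4cm}}
structure & fails & normal subgroup\\ \hline
two disjoint named random graphs & transitivity & fixes one of them\\
infinitely many infinite classes of an equivalence relation & boundedness & preserves each class\\
infinite perfect matching & \ref{def:metriclike}(\ref{ml1}) & preserves each edge\\
infinite pure set & \ref{def:metriclike}(\ref{ml2}) & finitary permutations\\
generic graph with an equivalence relation on its edges & \ref{def:metriclike}(\ref{ml3}) & preserves each class
\end{tabular}
\end{center}
\end{example}

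\section{Geodesic sequences over finite sets}\label{sec:geodesic}
In this section $\F$ is transitive and $\ind$ is a metric-like SIR on $\F$. We generalise geodesic sequences in two ways: their terms may be sets, and there may be a base.

\begin{definition}
A sequence $C_0,\ldots,C_m$ is a \emph{chain over $U$} of \emph{length} $m$ if the sets $U,C_0,\ldots,C_m$ are pairwise disjoint and $C_i\ind_{UC_j}C_k$ whenever $i<j<k$. A \emph{chain} is a chain over $\emptyset$.
\end{definition}

Reversing a chain over $U$, deleting terms or shrinking terms gives a chain over $U$ again. Geodesic sequences are the chains of single vertices. Our aim is the following theorem.

\begin{theorem}\label{thm:relative}
Assume that $\ind$ is bounded and put $n=\|\ind\|$. If $C_0,\ldots,C_m$ is a chain over $U$ and $m\geq 12n-10$, then $C_0\ind_U C_m$.
\end{theorem}

We first treat certain chains of vertices over one vertex (Lemma~\ref{lem:apex}), then chains of sets over $\emptyset$ (Proposition~\ref{prop:absolute}), and then the general case.

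\subsection{Adding distances}
We begin with a version of~\cite[Lemma~2.1]{EHKLZ} for chains.

\begin{lemma}\label{lem:extend}
Let $C_0,\ldots,C_m$ be a chain over $U$. If $C$ is disjoint from $UC_m$ and $C\ind_{UC_m}C_i$ for all $i<m$, then $C_0,\ldots,C_m,C$ is a chain over $U$.
\end{lemma}
\begin{proof}
By Disjointness, $C$ meets no $C_i$. For $i<j<m$ we have $C\ind_{UC_m}C_i$ and $C_m\ind_{UC_j}C_i$, so $C\ind_{UC_j}C_i$ by Metricity.
\end{proof}

We call the type of an ordered pair $(a,b)$ its \emph{distance} and denote it by $d(a,b)$. The \emph{converse} of $q=d(a,b)$ is $\bar q=d(b,a)$, which may differ from $q$. Put $0=d(a,a)$. By Stationarity, all pairs with $a\ind b$ have the same distance, denoted by $\infty$. Given distances $q,r$, choose $a,b,c$ with $d(a,b)=q$, $d(b,c)=r$ and $a\ind_b c$, and put
$$q\oplus r=d(a,c).$$
By Stationarity this does not depend on the choice. We do not assume that $\oplus$ is commutative.

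\begin{lemma}\label{lem:monoid}
The operation $\oplus$ is associative, $0$ is neutral, $\infty$ is absorbing, and $\overline{q\oplus r}=\bar r\oplus\bar q$. The relation $\ind$ is bounded with $\|\ind\|\leq k$ if and only if every sum of $k$ non-zero distances equals $\infty$.
\end{lemma}
\begin{proof}
Take $a,b,c,e$ with consecutive distances $q,r,s$, such that $a\ind_b c$ and $ab\ind_c e$. Then $d(a,e)=(q\oplus r)\oplus s$ and $d(b,e)=r\oplus s$. Metricity gives $a\ind_b e$, so $d(a,e)=q\oplus(r\oplus s)$. If $a\ind_b c$, and $b\ind a$ or $b\ind c$, then $a\ind c$ by Metricity, so $\infty$ is absorbing. The claims about $0$ and converses are clear.

In a geodesic sequence the distance of the ends is the sum of the consecutive distances. By Lemma~\ref{lem:extend}, any sequence of non-zero distances is the sequence of consecutive distances of a geodesic sequence. This gives the last statement.
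\end{proof}

The next lemma is our substitute for 1-supportedness. It replaces a set $C$ by two independent copies of $C$, and uses the symmetry between them to put $C$ back as a third independent copy.

\begin{lemma}\label{lem:double}
Let $a,b$ and $C$ be such that, for all $c,c'\in C$,
$$d(c,a)\oplus d(a,c')=d(c,b)\oplus d(b,c')=\infty.$$
Then there are $a^*\equiv_C a$ and a set $D$ such that $a^*\ind_D b$, $D\ind C$, and $d(x,b)\in\{d(c,b):c\in C\}$ for all $x\in D$.
\end{lemma}
\begin{proof}
Choose $C_1\equiv_b C_2\equiv_b C$ with $C_1\ind_b C_2$. By the assumption and Triviality, $C_1\ind C_2$. In the same way, two copies of $C$ over $a$ which are independent over $a$ are independent over $\emptyset$, so by Stationarity an automorphism maps them to $C_1$ and $C_2$. Hence there is $a^*$ with $a^*C_1\equiv a^*C_2\equiv aC$. We choose it so that
$$a^*\ind_{C_1C_2}b.$$

We claim that $C_1\equiv_{a^*b}C_2$. For $v\in\{a^*,b\}$ we have $C_1\equiv_v C_2$ and, by Perfect triviality, $C_1\ind_v C_2$. Stationarity gives $C_1C_2\equiv_v C_2C_1$. So there are $\sigma\in G_b$ and $\tau\in G_{a^*}$ which both exchange the tuples $C_1$ and $C_2$. The vertex $\sigma(a^*)=\sigma\tau^{-1}(a^*)$ has the same type over $C_1C_2$ as $a^*$, and $\sigma(a^*)\ind_{C_1C_2}b$. By Stationarity some $\rho\in G_{C_1C_2b}$ sends $\sigma(a^*)$ to $a^*$. Then $\rho\sigma$ fixes $a^*$ and $b$ and sends $C_1$ to $C_2$, as claimed.

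Now take $C_3\equiv_{a^*b}C_1$ with $C_3\ind_{a^*b}C_1C_2$. By Perfect triviality $C_1\ind_{a^*b}C_2$, so the claim and Stationarity give $C_3\equiv_{C_1}C_2$ and $C_3\equiv_{C_2}C_1$. Therefore $C_3\ind C_1$ and $C_3\ind C_2$, and so $C_3\ind C_1C_2$. Since $C_3\equiv_b C$, we may apply an element of $G_b$ to the whole configuration and assume that $C_3=C$. Then $a^*$ and $D=C_1C_2$ are as required.
\end{proof}

\subsection{Chains over the empty set}
For the rest of Section~\ref{sec:geodesic} we assume that $\ind$ is bounded, and put
$$n=\|\ind\|,\qquad \ell=3(n-1).$$
By Definition~\ref{def:metriclike}(\ref{ml2}), $n\geq 2$. Call a set $I$ of distances \emph{large} if it is closed under converses and $q\oplus r=\infty$ for all $q,r\in I$.

\begin{lemma}\label{lem:tail}
Let $y_0,\ldots,y_k$ be a chain of vertices over a vertex $z$, where $k\geq n-1$. If $r\neq 0$ and $r\oplus d(y_0,z)=\infty$, then $r\oplus d(y_0,y_k)=\infty$.
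\end{lemma}
\begin{proof}
Choose $w$ with $d(w,y_0)=r$ and $w\ind_{y_0}zy_1\cdots y_k$. Then $w\ind z$. Let $0\leq j<k$. From $w\ind_{y_0}y_{j+1}$ and $y_0\ind_{zy_j}y_{j+1}$, Metricity gives $w\ind_{zy_j}y_{j+1}$. As $z\ind w$, it then gives $w\ind_{y_j}y_{j+1}$. Thus
$$r\oplus d(y_0,y_k)=d(w,y_k)=r\oplus d(y_0,y_1)\oplus\cdots\oplus d(y_{k-1},y_k),$$
which is a sum of at least $n$ non-zero distances.
\end{proof}

\begin{lemma}\label{lem:apex}
Let $I$ be large, and let $x_0,\ldots,x_\ell$ be a chain of vertices over a vertex $z$ such that $d(z,x_i)\in I$ for all $i$. Then $x_0\ind x_\ell$.
\end{lemma}
\begin{proof}
Write $a,c,b,y$ for $x_0,x_{n-1},x_{2(n-1)},x_{3(n-1)}$, in this order. We first show that
\begin{equation}\label{eq:through}
d(u,v)\oplus d(v,u')=\infty
\end{equation}
whenever $v\in\{a,c,b,y\}$ and $u,u'\in\{z,a,c,b,y\}\setminus\{v\}$. For $u=u'=z$ this holds because $I$ is large. If $u'\neq z$, the part of the chain from $v$ to $u'$ has length at least $n-1$. So Lemma~\ref{lem:tail} gives~\eqref{eq:through} for $u=z$ and all $u'$. Taking converses gives it for all $u$ and $u'=z$. A second application of Lemma~\ref{lem:tail}, with $r=d(u,v)$, gives it in general.

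By~\eqref{eq:through}, Lemma~\ref{lem:double} applies to $a$, $b$ and $C=\{z,c\}$. Let $a^*$ and $D$ be as in that lemma. After moving them by an element of $G_{zcb}$ we may assume that $a^*D\ind_{zcb}y$. Since $c\ind_{zb}y$, Metricity gives
$$a^*D\ind_{zb}y.$$
As $z\ind D$, we get $D\ind_b y$. For $x\in D$ the distance $d(x,b)$ is $d(z,b)$ or $d(c,b)$, so $d(x,y)=d(x,b)\oplus d(b,y)=\infty$ by~\eqref{eq:through}. Hence $D\ind y$.

We apply Metricity twice more. From $a^*\ind_{zb}y$ and $b\ind_D a^*$ we get $a^*\ind_{zD}y$, and then $D\ind y$ gives $a^*\ind_z y$. Since $I$ is large, $d(a^*,y)=d(a,z)\oplus d(z,y)=\infty$. Finally, $a\equiv_{zc}a^*$, $a\ind_{zc}y$ and, by Perfect triviality, $a^*\ind_{zc}y$. Stationarity gives $d(a,y)=d(a^*,y)=\infty$.
\end{proof}

To pass from vertices to sets, we unfold a chain of sets into a tree whose branches are chains of vertices.

\begin{lemma}\label{lem:tree}
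Let $I$ be large, and let $\{z\},C_0,\ldots,C_\ell$ be a chain such that $d(z,c)\in I$ for all $c\in C_0\cdots C_\ell$. Then $z\ind C_\ell$.
\end{lemma}
\begin{proof}
Fix $y\in C_\ell$. For $0\leq j\leq\ell$, say that a vertex $x$ has \emph{level $j$} if there is a chain of vertices $y=x_0,\ldots,x_j=x$ over $z$ such that $d(z,x_i)\in\{d(z,c):c\in C_{\ell-i}\}$ for all $i\leq j$. We construct finite sets $D_j$ of vertices of level $j$ with $z\ind_{D_j}y$, starting with $D_0=\{y\}$.

Let $j<\ell$ and $x\in D_j$, and let $x_0,\ldots,x_j$ witness the level of $x$. Some $f\in G_z$ sends a vertex of $C_{\ell-j}$ to $x$. The set $E_x=f(C_{\ell-j-1})$ contains neither $z$ nor $x$, and $z\ind_{E_x}x$. Composing $f$ with an element of $G_{zx}$, we arrange that $E_x\ind_{zx}x_0\cdots x_{j-1}$. By Lemma~\ref{lem:extend}, all vertices of $E_x$ have level $j+1$. Put $D_{j+1}=\bigcup_{x\in D_j}E_x$. Perfect triviality and Triviality give $D_j\ind_{D_{j+1}}z$, and so $z\ind_{D_{j+1}}y$ by Metricity.

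By Lemma~\ref{lem:apex}, every vertex of level $\ell$ is independent from $y$. Thus $D_\ell\ind y$, which together with $z\ind_{D_\ell}y$ gives $z\ind y$. Triviality finishes the proof.
\end{proof}

\begin{prop}\label{prop:absolute}
If $C_0,\ldots,C_m$ is a chain and $m\geq 6n-5$, then $C_0\ind C_m$.
\end{prop}
\begin{proof}
For $m\geq 1$, let $L_m$ be the set of distances $d(a,b)$ for which there is a chain of length $m$ from $\{a\}$ to $\{b\}$. This set is closed under converses, it does not contain $0$, and $L_{m+1}\subseteq L_m$. Moreover,
\begin{equation}\label{eq:concat}
q,r\in L_m\quad\text{implies}\quad q\oplus r\in L_{2m}.
\end{equation}
To see this, take chains $A_0,\ldots,A_m$ for $q$ and $B_0,\ldots,B_m$ for $r$ which have $A_m=B_0=\{b\}$ and are independent from each other over $b$. From $B_{j+1}\ind_b A_i$ and $b\ind_{B_j}B_{j+1}$ we get $B_{j+1}\ind_{B_j}A_i$. So $A_0,\ldots,A_m,B_1,\ldots,B_m$ is a chain by Lemma~\ref{lem:extend}.

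Let $P(k,m)$ be the statement that every sum of $k$ elements of $L_m$ equals $\infty$.

\begin{claim*}
$P(2k,m)$ implies $P(k,m+\ell)$.
\end{claim*}

Assume $P(2k,m)$. Then the set $I$ of all sums of $k$ elements of $L_m$ is large. Let $q_1,\ldots,q_k\in L_{m+\ell}$ and put $r=q_1\oplus\cdots\oplus q_{k-1}$, with $r=0$ if $k=1$. Take a chain $\{a\}=A_0,\ldots,A_{m+\ell}=\{b\}$ with $d(a,b)=q_k$, and a vertex $z$ with $d(z,a)=r$ and $z\ind_a A_1\cdots A_{m+\ell}$. By Disjointness and Metricity, $\{z\},A_m,\ldots,A_{m+\ell}$ is a chain. For $c\in A_j$ with $j\geq m$ we have $d(a,c)\in L_m$, so $d(z,c)=r\oplus d(a,c)\in I$. Lemma~\ref{lem:tree} gives $q_1\oplus\cdots\oplus q_k=d(z,b)=\infty$, which proves the claim.

\medskip

By boundedness, $P(2^j,1)$ holds when $2^j\geq n$, and $j$ applications of the claim give $P(1,1+j\ell)$. So there is a least $m_0$ such that $P(1,m_0)$ holds. By~\eqref{eq:concat} we have $P(2,\lceil m_0/2\rceil)$, so the claim gives $m_0\leq\lceil m_0/2\rceil+\ell$. Hence $m_0\leq 2\ell+1=6n-5$. The proposition follows by Triviality.
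\end{proof}

\subsection{Chains over an arbitrary base}
We now show how to absorb a copy of the base into one term of a chain.

\begin{lemma}\label{lem:replace}
Let $S_0,\ldots,S_m$ be a chain over $U$ and let $0<j<m$. Suppose that
$$S'\equiv_{S_{j-1}S_{j+1}}US_j\qquad\text{and}\qquad S'\ind_{S_{j-1}S_{j+1}}US_0\cdots S_m.$$
Then replacing $S_j$ by $S'$ gives a chain over $U$.
\end{lemma}
\begin{proof}
The first condition implies that $S'$ is disjoint from $S_{j-1}S_{j+1}$ and that $S_{j-1}\ind_{S'}S_{j+1}$. By the second, $S'$ is then disjoint from $US_0\cdots S_m$. It remains to check the triples which involve $S'$, and each step below is an application of Metricity.

Let $i<j<k$. From $S_i\ind_{US_{j-1}}S_{j+1}$ and $S_{j-1}\ind_{S'}S_{j+1}$ we get $S_i\ind_{US'}S_{j+1}$. Together with $S_i\ind_{US_{j+1}}S_k$, this gives $S_i\ind_{US'}S_k$.

Let $j<i<k$ or $k<i<j$. From $S'\ind_{S_{j-1}S_{j+1}}S_k$ and $S_{j-1}S_{j+1}\ind_{US_i}S_k$ we get $S'\ind_{US_i}S_k$.
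\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relative}]
Put $s=6n-5$. After deleting inner terms we may assume that $m=2s$. Let $R_0=C_0C_2\cdots C_{2s}$. We modify the chain in $s$ rounds. In round $k$ we use Lemma~\ref{lem:replace} to replace, one after another, the terms in positions
$$k,\ k+2,\ \ldots,\ 2s-k.$$
Each new term is chosen independent, over its two neighbours, from $U$ and all sets which have occurred so far. Let $R_k$ be the union of the terms introduced in round $k$.

The neighbours of these terms are contained in $R_{k-1}$. So Perfect triviality and Triviality give $R_k\ind_{R_{k-1}}R_i$ for all $i<k-1$. The sets $R_k$ and $R_{k-1}$ are disjoint, as they are made up of different terms of the chain obtained after round $k$. By Lemma~\ref{lem:extend}, $R_0,\ldots,R_s$ is a chain over $\emptyset$. Proposition~\ref{prop:absolute} gives $R_s\ind R_0$, and in particular $R_s\ind C_0$.

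The final chain over $U$ still has ends $C_0$ and $C_{2s}$, and its middle term is $R_s$. So $C_0\ind_{UR_s}C_{2s}$, and Metricity gives $C_0\ind_U C_{2s}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
An automorphism $w$ \emph{moves maximally} if the type of every vertex over every finite set $X$ has a realisation $a$ such that
$$a\ind_X w(X)w(a)\qquad\text{and}\qquad aX\ind_{w(X)}w(a).$$
The following is the only result on automorphism groups which we use without proof.

\begin{theorem}[Tent and Ziegler {\cite[Lemma~2.6, Theorem~2.7, Lemma~2.8]{TZ}}]\label{thm:tz}
If an automorphism $w$ of a countable structure with a SIR moves maximally, then each automorphism of the structure is a product of eight conjugates of~$w$.
\end{theorem}

We obtain such an automorphism by a Baire category argument on tuples of conjugating elements, in the spirit of~\cite{Lascar,MT,TZ}. In this section $\F$ is countable and transitive, $\ind$ is a metric-like SIR on $\F$, and $G=\Aut(\F)$.

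\begin{lemma}\label{lem:generic}
Let $Z$ be finite, $g\in G_Z$ and $m\geq 1$. Suppose that for all conjugates $g_1,\ldots,g_m$ of $g$, every finite $U$ and every $a\notin U$ there are $f_1,\ldots,f_m\in G_U$ with
$$a\ind_U g_m^{f_m}\cdots g_1^{f_1}(a).$$
Then every element of $G_Z$ is a product of $8m$ conjugates of $g$ in $G_Z$.
\end{lemma}
\begin{proof}
Let $p$ be the type of a vertex over a finite set $X\supseteq Z$. Let $O_p$ be the set of all $(h_1,\ldots,h_m)\in(G_Z)^m$ such that $a\ind_X g^{h_m}\cdots g^{h_1}(a)$ for some realisation $a$ of $p$. This set is open in the topology of pointwise convergence. We show that it is dense.

If $p$ is realised in $X$, then $O_p$ is the whole space, so assume otherwise. Any neighbourhood of $(h_1,\ldots,h_m)$ contains $G_Uh_1\times\cdots\times G_Uh_m$ for some finite $U\supseteq X$. Take a realisation $a$ of $p$ with $a\ind_X U$. Then $a\notin U$. Apply the assumption to $g_i=g^{h_i}$. By Transitivity, $(f_1h_1,\ldots,f_mh_m)\in O_p$.

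There are countably many types $p$. By the Baire category theorem, there is a product $w$ of $m$ conjugates of $g$ in $G_Z$ such that the type of every vertex over every finite $V\supseteq Z$ has a realisation $a$ with $a\ind_V w(a)$.

Given $p$ over $X\supseteq Z$, put $V=Xw(X)w^{-1}(X)$. Applying the above to the independent extension of $p$ to $V$, we get a realisation $a$ of $p$ with $a\ind_X V$ and $a\ind_V w(a)$. Transitivity gives $a\ind_X w(X)w(a)$, and in particular $w(a)\ind_{Xw(X)}a$. Applying $w$ to $a\ind_X w^{-1}(X)$ gives $w(a)\ind_{w(X)}X$. So $w(a)\ind_{w(X)}aX$ by Transitivity.

Expand $\F$ by naming the vertices of $Z$. The expansion has automorphism group $G_Z$, and the relation $A\ind_{CZ}B$ is a SIR on it. We have shown that $w$ moves maximally for this SIR, so Theorem~\ref{thm:tz} applies.
\end{proof}

The next lemma uses the almost free pairs of~\cite[Section~2]{EHKLZ}. The corresponding step there, \cite[Lemma~3.5]{EHKLZ}, relies on 1-supportedness.

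\begin{lemma}\label{lem:moves}
Assume that $\ind$ is bounded. If $1\neq g\in G$ and $a\notin X$, then there is $b\equiv_X a$ with $g(b)\neq b$.
\end{lemma}
\begin{proof}
By boundedness and Definition~\ref{def:metriclike}(\ref{ml2}), there is a largest $k\geq 1$ such that some sum $\omega$ of $k$ non-zero distances differs from $\infty$. Then $\omega\neq 0$, since it is the distance of the ends of a geodesic sequence, and
$$\omega\oplus r=r\oplus\omega=\infty\quad\text{for all }r\neq 0.$$

Put $Y=Xg^{-1}(X)$. Given a vertex $u$ moved by $g$, choose $u'$ with $d(u',u)=\omega$ and $u'\ind_u Yg(u)$. Then $d(u',v)=\infty$ for all $v\in Yg(u)$ other than $u$. In particular $u'\notin Y$. Also $u'$ is moved by $g$, because $d(u',g(u))=\infty$ while $d(g(u'),g(u))=\omega$. Repeating the step with $u'$ in place of $u$, we obtain a vertex $x$ with $g(x)\neq x$ and $x\ind Y$. Both $x$ and $g(x)$ are independent from $X$.

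Choose $y$ with $d(y,a)=\omega$ and $y\ind_a X$. As $a\notin X$, we have $y\ind X$. Choose $y'$ with $d(y,y')=d(x,g(x))$ and $y'\ind_y Xa$. Then $y'\ind X$ and $d(y',a)=d(y',y)\oplus\omega=\infty$. By Triviality and Stationarity, some $f\in G_X$ sends $(y,y')$ to $(x,g(x))$. Put $b=f(a)$. Then $d(g(x),b)=\infty$, whereas $d(g(x),g(b))=d(x,b)=\omega$. So $g(b)\neq b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H=G_Z$, where $Z$ may be empty, let $1\neq g\in H$, and put $m=12\|\ind\|-10$. It suffices to verify the assumption of Lemma~\ref{lem:generic}. Let $g_1,\ldots,g_m$ be conjugates of $g$ and let $a_0\notin U$. We construct $f_1,\ldots,f_m\in G_U$ and a chain $a_0,\ldots,a_m$ over $U$ with $a_i=g_i^{f_i}(a_{i-1})$.

Suppose that $a_0,\ldots,a_{i-1}$ have been found, and put $X=Ug_i^{-1}(U)$. By Existence and Disjointness, $\tp(a_{i-1}/U)$ has a realisation outside $X$. By Lemma~\ref{lem:moves} it has a realisation $b\notin X$ with $g_i(b)\neq b$. Thus $g_i(b)\notin Ub$. Take $f_i\in G_U$ with $f_i(b)=a_{i-1}$. Composing it with an element of $G_{Ua_{i-1}}$, we arrange that the vertex $a_i=f_ig_i(b)=g_i^{f_i}(a_{i-1})$ satisfies
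$$a_i\ind_{Ua_{i-1}}a_0\cdots a_{i-2}.$$
As $a_i\notin Ua_{i-1}$, Lemma~\ref{lem:extend} shows that $a_0,\ldots,a_i$ is a chain over $U$.

Theorem~\ref{thm:relative} now gives $a_0\ind_U a_m$, as required.
\end{proof}

\section{Corollaries and extensions}\label{sec:corollaries}
It remains to prove Theorems~\ref{thm:semigroups} and~\ref{thm:primitive}.

\subsection{Semigroup-valued metric spaces}
We use the definitions of~\cite[Section~4.1]{EHKLZ}; see~\cite{Kon} for background. A \emph{partially ordered commutative semigroup} $\Semig=(M,\oplus,\preceq)$ is a commutative semigroup with a partial order such that $\oplus$ is monotone and $s\preceq s\oplus t$ for all $s,t$. Write $k\times t$ for the sum of $k$ copies of $t$. The semigroup is \emph{archimedean} if for all $s,t\in M$ there is $k$ with $k\times t\succeq s$. We adjoin a neutral least element $0\notin M$. An \emph{$\Semig$-metric space} is a set with a symmetric function $d$ into $M\cup\{0\}$ which vanishes exactly on the diagonal and satisfies the triangle inequality. Put
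$$d_C(a,b)=\inf\{d(a,c)\oplus d(c,b):c\in C\}.$$
This is $0$ if $a=b\in C$, and otherwise the infimum is taken in $M$. If all these infima exist, the \emph{shortest path independence relation} is defined by letting $A\ind_C B$ when $d(a,b)=d_C(a,b)$ for all $a\in A$ and $b\in B$. In that case $\Semig$ has a maximum $\infty=\inf\emptyset$.

Let $\F$ be as in Theorem~\ref{thm:semigroups}. It is transitive by homogeneity. As in~\cite{EHKLZ}, the relation $\ind$ is metric-like: condition~(\ref{ml1}) holds because $0\notin M$, condition~(\ref{ml2}) because some non-zero distance differs from $\infty$, and condition~(\ref{ml3}) by the triangle inequality. By homogeneity, $d$, $\oplus$ and $\infty$ agree with the notation of Section~\ref{sec:geodesic}. For all $a,b,c$ and $U$ we have
\begin{equation}\label{eq:dU}
d_U(a,c)\preceq d(a,b)\oplus d_U(b,c),\quad\text{with equality if }a\ind_b U.
\end{equation}
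Indeed, both sides depend on $c$ only through $\tp(c/U)$, so we may assume that $c\ind_U ab$. Then the inequality is the triangle inequality, and if $a\ind_b U$ then Metricity gives $a\ind_b c$.

Let $t\neq 0$ be a distance occurring in $\F$, let $U$ be finite and let $g\in G$. Call a vertex $b$ \emph{$t$-good} (for $g$ over $U$) if
$$t\oplus d(b,g(b))\succeq t\oplus d_U(b,g(b)).$$
By~\eqref{eq:dU} and the definition of $\ind$,
\begin{equation}\label{eq:good}
\text{if $b$ is $t$-good, $d(a,b)=t$ and $a\ind_{Ub}g(b)$, then $a\ind_U g(b)$.}
\end{equation}
We find good vertices by prolonging a type, an idea taken from~\cite[Section~4]{TZ}. The point is that nothing is lost when we return in steps of length $t$.

\begin{lemma}\label{lem:good}
Suppose that $d(v,g(v))=\infty$ for some vertex $v$. Then, for all $t$ and $U$ as above, the type of every vertex over $U$ has a $t$-good realisation.
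\end{lemma}
\begin{proof}
Put $V=Ug^{-1}(U)$ and fix $j$ with $j\times t=\infty$. Let $a_0$ realise the given type, with $a_0\ind_U V$. Choose $a_1,\ldots,a_j$ with $d(a_{i+1},a_i)=t$ and $a_{i+1}\ind_{a_i}V$. By Metricity $a_i\ind_U V$ for all $i$, and by the choice of $j$ we have $a_j\ind V$. We show by downward induction on $i$ that $\tp(a_i/V)$ has a $t$-good realisation.

For $i=j$, put $v_0=v$ and choose $v_1,\ldots,v_j$ with $d(v_{h+1},v_h)=t$ and $v_{h+1}\ind_{v_h}Vg(v_h)$. The triangle inequality gives
$$t\oplus d(v_{h+1},g(v_{h+1}))\succeq d(v_{h+1},g(v_h))=t\oplus d(v_h,g(v_h)).$$
Hence $t\oplus d(v_j,g(v_j))=\infty$, so $v_j$ is $t$-good. Since $v_j\ind V$, we have $v_j\equiv_V a_j$.

Now let $b\equiv_V a_{i+1}$ be $t$-good. Choose $a$ with $ab\equiv_V a_ia_{i+1}$ and $a\ind_{Vb}g(b)$. As $a\ind_U V$, Metricity gives $a\ind_{Ub}g(b)$, and so $a\ind_U g(b)$ by~\eqref{eq:good}. From $b\ind_a V$ we get $g(b)\ind_{g(a)}U$. The triangle inequality and the equality case of~\eqref{eq:dU} now give
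$$t\oplus d(a,g(a))\succeq d(a,g(b))=d_U(a,g(b))=t\oplus d_U(a,g(a)).$$
So $a$ is $t$-good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semigroups}]
Let $g\neq 1$. As $\Semig$ is archimedean, there are $v$ and $k$ with $k\times d(v,g(v))=\infty$. As in~\cite[Lemma~3.3]{EHKLZ}, take a geodesic sequence $v_0,\ldots,v_k$ whose consecutive distances all equal $d(v,g(v))$. Each $v_i$ with $i<k$ is sent to $v_{i+1}$ by a conjugate of $g$. So some product $g_0$ of $k$ conjugates of $g$ satisfies $d(v_0,g_0(v_0))=\infty$. It suffices to verify the assumption of Lemma~\ref{lem:generic} for $g_0$, with $Z=\emptyset$ and $m=2$. Let $g_1,g_2$ be conjugates of $g_0$ and let $a_0\notin U$. Lemma~\ref{lem:good} applies to both $g_1$ and $g_2$.

Fix a distance $s\notin\{0,\infty\}$ occurring in $\F$, and let $b\equiv_U a_0$ be $s$-good for $g_1$. If $g_1(b)=b$, then $s=s\oplus r$ for $r=d_U(b,b)\in M$. This gives $s=s\oplus(j\times r)$ for all $j$, so $s=\infty$, a contradiction. Hence $g_1(b)\neq b$, and there is $f_1\in G_U$ such that $a_1=g_1^{f_1}(a_0)$ differs from $a_0$.

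Put $t=d(a_0,a_1)$ and let $b'\equiv_U a_1$ be $t$-good for $g_2$. Choose $f_2\in G_U$ with $f_2(b')=a_1$ such that $a_2=f_2g_2(b')=g_2^{f_2}(a_1)$ satisfies $a_2\ind_{Ua_1}a_0$. Then $a_1$ is $t$-good for $g_2^{f_2}$, and~\eqref{eq:good} gives $a_0\ind_U a_2$.
\end{proof}

Let $n\geq 3$ and $k\geq 1$. Give $[n]^k=\{1,\ldots,n\}^k$ the product order and coordinatewise addition truncated at $n$, and let $\mathbb M_k$ be the \Fraisse{} limit of the finite $[n]^k$-metric spaces. Its shortest path independence relation is a SIR~\cite[Example~3]{EHKLZ}, and $n\times t=\infty$ for all $t\in[n]^k$. We obtain the answer to~\cite[Question~5.1]{EHKLZ}.

\begin{corollary}
The group $\Aut(\mathbb M_k)$ is simple. Each of its elements is a product of $16n$ conjugates of any given non-identity element.\qed
\end{corollary}

Theorem~\ref{thm:main} does not reduce to Theorem~\ref{thm:semigroups}, even for finite symmetric binary languages. The next example shows this. It also gives a negative answer to~\cite[Question~5.5]{EHKLZ}, which asks whether every metric-like SIR on a transitive structure with symmetric types of pairs is a shortest path independence relation.

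\begin{example}
Consider complete graphs with edges labelled $R$, $T$ or $N$. Say that a set $C$ \emph{forces} a pair $ab$ if there are $c,c'\in C$ such that $ac$, $ac'$, $bc$, $bc'$ and $cc'$ all have label $R$. Let $\mathcal K$ be the class of finite labelled complete graphs in which no forced pair has label $N$. Amalgamate over $C$ by giving a new pair label $T$ if $C$ forces it, and label $N$ otherwise. No new pair has label $R$. So if a pair $ab$ is forced by $c,c'$ and these four vertices do not lie in one factor, then $ab$ is new and $c,c'\in C$. Hence the amalgam is in $\mathcal K$.

In the \Fraisse{} limit, let $A\ind_C B$ if all $a\in A\setminus C$ and $b\in B\setminus C$ are distinct and the pair $ab$ either has label $N$, or has label $T$ and is forced by $C$. Existence and Stationarity come from the amalgam. Transitivity holds because, when $A\ind_C B$, the $R$-neighbours in $BC$ of a vertex of $A\setminus C$ all lie in $C$. The other axioms of a metric-like SIR are immediate. A single vertex forces nothing, so $\|\ind\|=2$.

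Now let $ab$ have label $T$, and let $ac$, $ac'$, $bc$, $bc'$ have label $R$. Then $a\ind_{cc'}b$ holds if $cc'$ has label $R$, and fails if $cc'$ has label $T$. For a shortest path independence relation the label of $cc'$ would be irrelevant.
\end{example}

\subsection{Primitive structures}
\begin{proof}[Proof of Theorem~\ref{thm:primitive}]
(1) Let $N\neq 1$ be normal in $G=\Aut(\F)$. By primitivity $N$ is transitive. We prove that $NG_A=G$ for all finite $A$, by induction on $|A|$; this says that $N$ is dense. The case $A=\emptyset$ is trivial. Let $A=Xa$ with $a\notin X$, and put $K=NG_A$. It suffices to show that the subgroup $K$ contains every $f\in G_X$.

Some element of $N$ sends a vertex independent from $A$ to $a$. The image $B$ of $A$ under this element satisfies $a\ind B$ and $G_B\leq K$. Both properties are preserved when $B$ is moved by an element of $G_A$, so we may also assume that $B\ind_A f(a)$. Perfect triviality gives $B\ind_X a$, and Transitivity gives $B\ind_X f(a)$. By Stationarity there is $h\in G_{XB}\leq K$ with $h(a)=f(a)$. Then $h^{-1}f\in G_A$, so $f\in K$.

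(2) By Theorem~\ref{thm:main} it is enough to show that $\ind$ is bounded. We first note that
\begin{equation}\label{eq:path}
r\oplus d(a,c)=\infty\quad\text{implies}\quad r\oplus d(a,b)\oplus d(b,c)=\infty.
\end{equation}
Indeed, choose $w$ with $d(w,a)=r$ and $w\ind_a bc$. Then $w\ind c$, so $w\ind_b c$ by Perfect triviality. Thus $\infty=d(w,b)\oplus d(b,c)$, where $d(w,b)=r\oplus d(a,b)$.

Let $q\neq 0$ be a distance. By primitivity, the graph formed by the pairs at distance $q$ is connected. Take a path in it between two independent vertices, and let $k_q$ be its length. Applying~\eqref{eq:path} along the path, starting with $r=0$, gives $k_q\times q=\infty$. Every distance equals its converse, so $q\oplus r=\overline{q\oplus r}=r\oplus q$. Finally, a sum of $\sum_{q\neq 0}k_q$ non-zero distances contains some $q$ at least $k_q$ times, so it equals $\infty$. By Lemma~\ref{lem:monoid}, $\ind$ is bounded.
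\end{proof}

\section{Conclusion}
It is conjectured in~\cite[Conjecture~5.4]{EHKLZ} that a metric-like SIR exists on every countable primitive homogeneous complete edge-labelled graph with trivial algebraic closure and finitely many, but at least two, labels. By Theorem~\ref{thm:primitive}, that conjecture alone would now imply that all these structures have simple automorphism groups.

Boundedness cannot be dropped from Theorem~\ref{thm:main}, but the structure showing this in Example~\ref{ex:necessary} is imprimitive. We have not been able to decide the following.

\begin{question}
Suppose that a countable structure has a metric-like SIR and a primitive automorphism group. Must this group be simple?
\end{question}

By Theorem~\ref{thm:primitive} the group is at least topologically simple. The answer is positive for the spaces of Theorem~\ref{thm:semigroups}. It is also positive for the generic partial order, whose natural SIR is metric-like and unbounded, by a theorem of Glass, McCleary and Rubin~\cite{GMR}.

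\end{document}
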